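# The diversity–multiplexing tradeoff of the two-user interference channel in explicit form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja and Viswanath identified the diversity–multiplexing tradeoff (DMT) of the two-user slow-fading interference channel, without transmitter channel knowledge, with the generalized degrees of freedom of a compound channel. They left its evaluation open. We give explicit linear inequalities for the whole region, for arbitrary link strengths, positive fading exponents and diversity gains. We obtain closed forms for the symmetric Rayleigh DMT at every interference level, for the general Z-channel, and for strong interference with unequal diversities. Eight superposition layers always attain the symmetric DMT. In contrast, no fixed number of Gaussian layers attains the whole region, even for i.i.d. Rayleigh fading.

## 1. Model and previous work

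Throughout, $\{i,j\}=\{1,2\}$ and logarithms are natural. As in [1], receiver $i$ observes
$$Y_i=\rho^{\beta_i/2}h_iX_i+\rho^{\alpha_i/2}g_iX_j+Z_i .$$
Here $\alpha_i\ge0$, the codewords $X_i\in\mathbb C^n$ have power at most one, and $Z_i\sim\mathcal{CN}(0,I)$.

The four gains are independent, constant over the block, and known only to the receivers. For each gain $f$, the variable $|f|^2$ has an exponential upper tail, and $\Pr(|f|^2<\epsilon)=\epsilon^{\kappa_f+o(1)}$ as $\epsilon\to0$, with $0<\kappa_f<\infty$. Rayleigh fading has $\kappa_f=1$.

For $d_1,d_2>0$, the region $\mathcal R(d_1,d_2)$ consists of the pairs $(r_1,r_2)$ for which there are codes, one for each $\rho$, with rates $(r_i+o(1))\log\rho$ and error probabilities at most $\rho^{-d_i+o(1)}$. Block lengths are arbitrary. The region is closed, by a diagonal argument.

An **$M$-layer scheme** splits a message as $(w_1,\dots,w_M)$ and sends $\sum_kX^{(k)}(w_1,\dots,w_k)$. All entries of all these vectors are independent circularly symmetric Gaussians. Their variances may depend on the layer and on time, subject to the average power constraint. Error probabilities are averaged over this ensemble, and any decoder is allowed. The Han–Kobayashi scheme has $M=2$.

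**Best previous results.**

* **General parameters.** Raja and Viswanath [1] proved that $\mathcal R(d_1,d_2)$ is the generalized degrees of freedom region of a compound channel with a continuum of states. Using [2], they showed that multilevel superposition coding attains it. They call an explicit characterization "elusive". Weng and Tuninetti [3] gave bounds for a common diversity gain, which meet for some parameters.
* **Symmetric Rayleigh DMT** ($\beta_i=1$, $\alpha_i=\alpha$, $d_i=d$, $r_i=r$). Han–Kobayashi coding is optimal in several regimes [1, 4]. The bounds of [1] leave open the region
$$0<\alpha<\tfrac23,\qquad \max\{\alpha-\tfrac12,\ 1-\tfrac{7\alpha}5\}<d<1-\alpha. \tag{1}$$
At $(\alpha,d)=(\frac12,\frac38)$, they obtain $55/152\approx0.3618$ with three layers, and a numerical upper bound of $0.3667$.
* **Z-channel.** The Rayleigh case with $\beta_1=\beta_2=1$ and $d_1=d_2$ is solved in [1]. Nafea et al. [5] computed the Han–Kobayashi achievable region for unequal diversities.
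* **Number of layers.** Raja, Prabhakaran and Viswanath [2] ask whether finitely many layers suffice for a continuum of cross gains.

## 2. New results

Put
$$m_i=\beta_i-\frac{d_i}{\kappa_{h_i}},\qquad L_i=\Big(\alpha_i-\frac{d_i}{\kappa_{g_i}}\Big)^+,\qquad \gamma_i=\frac{\kappa_{g_i}}{\kappa_{h_i}}.$$
We assume $m_i>0$, since otherwise $r_i=0$ and the problem has a single user. For $b\in[L_i,\alpha_i]$ and $s,t\ge0$, define
$$a_i(b)=m_i+\gamma_i(\alpha_i-b),\qquad \Gamma_i(b;s,t)=\max\{a_i(b)-s,\ b-t,\ 0\}.$$
Let $\pi_i(s,t)$ be the point of $[L_i,\alpha_i]$ nearest to $(m_i+\gamma_i\alpha_i-s+t)/(1+\gamma_i)$.

Define finite sets $K_1^N,K_2^N$ recursively. Start from $K_j^0=\{(0,r_j)\}$. Obtain $K_j^{N+1}$ from $K_j^N$ by adding, for each $(s,u)\in K_i^N$ and $(t,v)\in K_j^N$, the point
$$\big(b,\ u+v-\Gamma_i(b;s,t)\big),\qquad b=\pi_i(s,t). \tag{2}$$
Every point has the form $(x,\ n_1r_1+n_2r_2-C)$, where $x$, $C$ and the integers $n_1,n_2\ge0$ do not depend on the rates.

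**Theorem 1 (the whole region).** A pair $r_1,r_2\ge0$ lies in $\mathcal R(d_1,d_2)$ if and only if
$$y\le(m_j-x)^+\qquad\text{for all }(x,y)\in K_j^N,\quad j=1,2, \tag{3}$$
for every $N$. Moreover, with $\bar m=\max(m_1,m_2)$:

1. If (3) holds for one $N\ge1$, then $\big((r_i-\bar m/\sqrt N)^+\big)_{i=1,2}$ is achievable.
2. Schemes with $M$ layers come within $\bar m/M$, in each coordinate, of every point of the region.

Each instance of (3) is a linear inequality in $(r_1,r_2)$, with no auxiliary variable or optimization. The list is infinite in general. The next two theorems give finite formulas.

**Theorem 2 (symmetric Rayleigh DMT).** Let $\beta_i=1$, $\alpha_i=\alpha$, all $\kappa_f=1$, and $0<d<1$. Let $r^*$ be the largest $r$ with $(r,r)\in\mathcal R(d,d)$.

(a) If $\alpha\le\frac{1-d}2$, then $r^*=1-d-\alpha$.

(b) If $\alpha\ge1-d$, then $r^*=\min\{1-d,\ \max(\frac{1+\alpha-d}4,\frac{\alpha-d}2)\}$.

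(c) If $\frac{1-d}2<\alpha<1-d$ and $d\le\alpha-\frac12$, then $r^*=\min\{\alpha-d,\ 1-d-\frac\alpha2\}$.

(d) If $\frac{1-d}2<\alpha<1-d$ and $d>\alpha-\frac12$, then
$$r^*=\min\left\{1-d-\frac\alpha2,\ \frac{1+\alpha-d}3,\ \max\Big(\frac{11-2\alpha-11d}{16},\frac{5-6d}8\Big),\ \max\Big(\frac{8+\alpha-8d}{15},\frac{3+\alpha-4d}6\Big)\right\}.$$

In every case, at most eight layers per user attain $r^*$.

Cases (a)–(c) are known and are included for completeness. Case (d) contains the whole open region (1). In particular, $r^*(\frac12,\frac38)=11/30$.

For the next result, put $x_0=C_0=0$ and
$$x_k=\pi_1(0,x_{k-1}),\qquad C_k=C_{k-1}+\max\{a_1(x_k),\ x_k-x_{k-1}\}.$$
Let $k^*$ be the first $k\ge1$ with $x_k=\alpha_1$. It exists because $x_k<\alpha_1$ implies $x_k-x_{k-1}\ge a_1(x_k)\ge m_1$.

**Theorem 3 (Z-channel and strong interference).** Suppose that either

(i) $\alpha_2=0$ or that link is absent, all other parameters being arbitrary; or

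(ii) the fading is Rayleigh, $\beta_1=\beta_2=1$, $\alpha_1=\alpha_2\ge1$, and the users are labelled so that $d_1\ge d_2$.

Then $\mathcal R(d_1,d_2)$ is the set of $r_1,r_2\ge0$ with
$$r_1\le m_1,\qquad kr_1+r_2\le C_k+(m_2-x_k)^+\quad(0\le k\le k^*).$$

For example, under Rayleigh fading with all $\alpha_i=\beta_i=1$,
$$x_k=\min\{1,(2-d_1)(1-2^{-k})\},\qquad C_k=\sum_{l=1}^k\max\{(2-d_1)2^{-l},\,1-d_1\}. \tag{4}$$

**Theorem 4 (no universal number of layers).** Consider Rayleigh fading with all $\alpha_i=\beta_i=1$. For $N\ge1$, let $\mu=1/(2^{N+1}-1)$ and
$$(d_1,d_2)=(1-\mu,\mu),\qquad (r_1,r_2)=(\mu,\ 1-(N+1)\mu).$$
This point is achieved with $N$ layers. If user 2 uses an $M$-layer scheme with $M<N/2$, it is not achieved, whatever the powers, rate splits and decoders.

For Gaussian codebooks, this answers negatively the uniform version of the question in [2].

**Method and credit.** We describe a code by its equivocation as a function of the SNR exponent. The side information in our converse follows [6, 7, 2], and layered coding with state-dependent decoding is from [2]. Proposition 5 is a continuum, high-SNR form of those ideas, which we prove directly. The main new step is to view its constraints as a monotone system and to solve that system.

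## 3. Equivocation profiles

Call a pair of nonincreasing, 1-Lipschitz functions $F_1,F_2:[0,\infty)\to[0,\infty)$ **admissible** if
$$F_i(s)+F_j(t)-F_j(b)\le\Gamma_i(b;s,t) \tag{5}$$
for $i=1,2$, all $b\in[L_i,\alpha_i]$, and all $s,t\ge0$. Taking $t=b=\alpha_i$ gives
$$F_i(s)\le(m_i-s)^+. \tag{6}$$

A **corner** is a point $(x,y)$ with depth $x\ge0$ and height $y\in\mathbb R$. The **envelope** of a finite set $K$ of corners is
$$E_K(t)=\max\Big\{0,\ \max_{(x,y)\in K}\big(y-(t-x)^+\big)\Big\}.$$
It is nonincreasing and 1-Lipschitz.

**Proposition 5.**

(a) If $(r_1,r_2)\in\mathcal R(d_1,d_2)$, there is an admissible pair with $F_i(0)=r_i$.

(b) Let $(F_1,F_2)$ be admissible with $F_i(0)=r_i$, and let $\delta\ge0$. Suppose $K_i$ consists of $M_i$ points on the graph of $F_i$, includes $(0,r_i)$, and satisfies $E_{K_i}\ge F_i-\delta$. Then $((r_i-\delta)^+)_{i=1,2}$ is achieved with $M_i$ layers for user $i$.

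### Two facts about the fading

Write $Y_i=pX_i+qX_j+Z_i$, and put $A=(\log_\rho|p|^2)^+$ and $B=(\log_\rho|q|^2)^+$. For every $\eta>0$:

* **(F1)** Outside an event of probability at most $\rho^{-d_i+o(1)}$, some $b\in[L_i,\alpha_i]$ satisfies $|B-b|\le\eta$ and $A\ge a_i(b)$.
* **(F2)** For each $b\in[L_i,\alpha_i]$, there is $\epsilon>0$ such that, for large $\rho$,
$$\Pr\big(|A-a_i(b)|\le\eta,\ |B-b|\le\eta\big)\ge\rho^{-d_i+\epsilon}.$$

These are the usual outage estimates [8, 1]. To verify them, put $\hat f=-\log_\rho|f|^2$. For $0<x<x'$, both $\Pr(\hat f>x)$ and $\Pr(x<\hat f\le x')$ equal $\rho^{-\kappa_fx+o(1)}$. Also, $\Pr(\hat f<-\eta)$ decays faster than every power of $\rho$.

Covering by finitely many quadrants gives
$$\Pr(\kappa_{h_i}\hat h_i^++\kappa_{g_i}\hat g_i^+>d_i)\le\rho^{-d_i+o(1)}.$$
Thus (F1) holds with $b=(\alpha_i-\hat g_i^+)^+$.

For (F2), the point $(\beta_i-a_i(b),\alpha_i-b)$ is on the boundary of the triangle $\{x,y>0:\kappa_{h_i}x+\kappa_{g_i}y<d_i\}$. Require $(\hat h_i,\hat g_i)$ to lie in a small nearby box inside this triangle.

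### Proof of Proposition 5(a)

Let $W_i$ be the messages, and let $Z',Z''$ be fresh independent $\mathcal{CN}(0,I)$ noises. Define
$$\Phi_i(t)=\frac{H(W_i\mid\rho^{t/2}X_i+Z')}{n\log\rho}.$$
This function is nonincreasing by degradedness. Write $\mathsf h$ for differential entropy. For $t'>t$, scaling and then adding independent noise gives
$$\mathsf h(\rho^{t'/2}X_i+Z')\le n(t'-t)\log\rho+\mathsf h(\rho^{t/2}X_i+Z').$$
Hence $\Phi_i$ is 1-Lipschitz. Also $\Phi_i(0)\to r_i$, because $I(W_i;X_i+Z')\le n\log2$. By Arzelà–Ascoli, $\Phi_i\to F_i$ locally uniformly along a subsequence, for both $i$.

Fix $i,b,s,t$ and $\eta>0$. By (F2), for each large $\rho$ we can fix a channel realization with $(A,B)$ within $\eta$ of $(a_i(b),b)$ and with conditional error probability $o(1)$. Set
$$U=\rho^{s/2}X_i+Z',\qquad V=\rho^{t/2}X_j+Z'',\qquad Y'=qX_j+Z_i.$$
Independence and Fano's inequality give
$$H(W_i\mid U)\le I(W_i;Y_i\mid U,V)+o(n\log\rho)=\mathsf h(Y_i\mid U,V)-\mathsf h(Y'\mid V)+o(n\log\rho).$$
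Subtracting $p\rho^{-s/2}U+q\rho^{-t/2}V$ from $Y_i$ leaves only noise. Therefore
$$\mathsf h(Y_i\mid U,V)-\mathsf h(Z_i)\le n\log(1+|p|^2\rho^{-s}+|q|^2\rho^{-t}).$$
On the other hand,
$$\mathsf h(Y'\mid V)-\mathsf h(Z_i)=I(W_j;Y'\mid V)\ge H(W_j\mid V)-H(W_j\mid Y').$$
Finally, $H(W_j\mid Y')\le n\Phi_j(B)\log\rho+n\log2$, where the last term is needed only if $|q|<1$. Combining these bounds,
$$\Phi_i(s)+\Phi_j(t)-\Phi_j(b)\le\Gamma_i(b;s,t)+2\eta+o(1).$$
Let $\rho\to\infty$ and then $\eta\to0$. ∎

### Proof of Proposition 5(b)

Fix $\epsilon>0$ and a block length $n>2\max(d_1,d_2)/\epsilon$. Let $0=x_{i,1}<\dots<x_{i,M_i}$ be the depths in $K_i$. Put $x_{i,M_i+1}=\infty$ and $F_i(\infty)=0$. By (6), inequality (5) extends to $t=\infty$.

*Code.* Put $y_{i,k}=(F_i(x_{i,k})-\delta-\epsilon)^+$. Give layer $k$ of user $i$ exactly $\lfloor\rho^{n(y_{i,k}-y_{i,k+1})}\rfloor$ messages. Choose time-invariant variances so that layers $k,\dots,M_i$ have total variance $\rho^{-x_{i,k}}/\log^2\rho$.

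*Decoder.* Receiver $i$ chooses $l\in\{1,\dots,M_j+1\}$ such that
$$E_{K_j}(B)=F_j(x_{j,l})-\nu,\qquad \nu=(B-x_{j,l})^+.$$
A candidate consists of a message of user $i$ and the first $l-1$ layer indices of user $j$. It passes if, after its signal is subtracted from $Y_i$, every coordinate has squared modulus at most $\rho^\nu\log^2\rho$. The receiver outputs user $i$'s message from any passing candidate.

*Errors.* The true residual has variance at most $2\rho^\nu$. So the true candidate fails with probability at most $ne^{-(\log^2\rho)/2}$.

Now consider candidates whose first wrong index for user $i$ is $k$, and whose first wrong index for user $j$ is $l'\le l$. Here $l'=l$ means that the interfering prefix is correct. Put $s=x_{i,k}$ and $t=x_{j,l'}$. Such candidates exist only if $y_{i,k}>0$, so their number is at most
$$\rho^{n(y_{i,k}+y_{j,l'}-y_{j,l})}\le\rho^{n(F_i(s)-\delta-\epsilon+F_j(t)-F_j(x_{j,l}))}.$$
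Over the ensemble, each such residual has i.i.d. Gaussian coordinates of variance at least $\rho^{\max(A-s,B-t,0)}/\log^2\rho$. On the event in (F1), the candidate therefore passes with probability at most
$$\big(\rho^{\nu-\Gamma_i(b;s,t)+\eta}\log^4\rho\big)^n.$$
We also have $F_j(x_{j,l})-\nu=E_{K_j}(B)\ge F_j(b)-\delta-\eta$. By (5), the union bound over these candidates is at most $\rho^{n(2\eta-\epsilon)+o(1)}$. Take $\eta=\epsilon/4$ and sum over $k,l'$. The total error probability is at most $\rho^{-d_i+o(1)}$.

A codeword has a coordinate of modulus above one with probability at most $ne^{-\log^2\rho}$. Replacing such codewords by zero preserves the error bounds. Markov's inequality then gives deterministic codebooks that work for both receivers. Finally, let $\epsilon\to0$ sufficiently slowly with $\rho$. ∎

## 4. Corners and the proof of Theorem 1

The constraints need only be checked at corners.

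**Lemma 6.** Let $K_1,K_2$ be finite sets of corners with envelopes $E_1,E_2$, and suppose $y\le(m_k-x)^+$ on $K_k$ for $k=1,2$. Fix $i$, a point $b\in[L_i,\alpha_i]$, and a number $\zeta\ge E_j(b)$. Suppose
$$u+v-\Gamma_i(b;s,t)\le\zeta \tag{7}$$
for all $(s,u)\in K_i$ and $(t,v)\in K_j$ with $u,v>0$. Then $E_i(s')+E_j(t')-\Gamma_i(b;s',t')\le\zeta$ for all $s',t'\ge0$.

*Proof.* If $E_i(s')=0$, use $E_j(t')\le E_j(b)+(b-t')^+$. If $E_j(t')=0$, use $E_i(s')\le(m_i-s')^+\le\Gamma_i(b;s',t')$.

Otherwise, $E_i(s')=u-(s'-s)^+$ and $E_j(t')=v-(t'-t)^+$ for corners of positive height. Apply (7) together with
$$\Gamma_i(b;s,t)\le\Gamma_i(b;s',t')+(s'-s)^++(t'-t)^+.\qquad∎$$

**Corollary 7.** Suppose in addition that $(0,r_k)\in K_k$ and all heights in $K_k$ are at most $r_k$, for $k=1,2$. If (7) holds with $\zeta=E_j(b)$ for all $i$ and $b$, then $(r_1,r_2)$ is achieved with at most $|K_k|$ layers for user $k$.

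*Proof.* The envelopes are admissible by Lemma 6. Apply Proposition 5(b), with $\delta=0$, at the depths of the corners. ∎

**Lemma 8.** If $s\le m_i$ and $b^*=\pi_i(s,t)$, then
$$\Gamma_i(b;s,t)\ge\Gamma_i(b^*;s,t)+(b-b^*)^+\qquad(b\in[L_i,\alpha_i]).$$

*Proof.* Since $a_i(b)\ge m_i\ge s$, the function $\Gamma_i$ is the maximum of the decreasing function $a_i(b)-s$ and the function $b-t$. The point $b^*$ is the point of the interval nearest to their crossing. Within the interval, $\Gamma_i$ thus decreases to the left of $b^*$ and has slope one to its right. ∎

**Proof of Theorem 1.** Suppose $(r_1,r_2)$ is achievable, and take $F_1,F_2$ from Proposition 5(a). By (2), (5) and induction, every $(x,y)\in K_j^N$ satisfies $y\le F_j(x)$. Now (6) gives (3).

Conversely, suppose (3) holds for $N$. In each use of (2) up to round $N$, we have $u\le(m_i-s)^+\le\Gamma_i(b;s,t)$. Thus all heights in $K_j^N$ are at most $r_j$.

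Let $E_j^k$ be the envelope of $K_j^k$. A corner $(s,u)\in K_i^N$ with $u>0$ has $s<m_i$. Lemmas 8 and 6 therefore give, for $k<N$,
$$E_i^k(s)+E_j^k(t)-E_j^{k+1}(b)\le\Gamma_i(b;s,t). \tag{8}$$

The integrals $\int_0^\infty(E_1^k+E_2^k)$, for $0\le k\le N$, are nondecreasing in $k$ and lie in $[0,\bar m^2]$. Choose $k<N$ at which the increase is at most $\bar m^2/N$.

The difference $E_j^{k+1}-E_j^k$ is nonnegative and vanishes at zero. It is 1-Lipschitz, because both terms have slopes in $[-1,0]$. Its integral is therefore at least the square of its maximum. Hence
$$E_j^{k+1}\le E_j^k+\delta,\qquad \delta=\bar m/\sqrt N.$$

We claim that $F_j=(E_j^k-\delta)^+$, $j=1,2$, is admissible. If $F_i(s)=0$, then (5) follows because $F_j$ is nonincreasing and 1-Lipschitz. If $t\ge b$, it follows from $F_i(s)\le(m_i-s)^+$. In the remaining case, (8) gives
$$F_i(s)+F_j(t)-F_j(b)\le E_i^k(s)-\delta+E_j^k(t)-E_j^k(b)\le\Gamma_i(b;s,t).$$

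For any admissible pair, the graph points at depths $0,\bar m/M,\dots,(M-1)\bar m/M$ have envelope at least $F_i-\bar m/M$. With Proposition 5, this proves assertion 2. Letting $M\to\infty$ shows that $(F_1(0),F_2(0))$ is achievable for every admissible pair, which proves assertion 1. Letting $N\to\infty$ proves sufficiency of (3). ∎

## 5. Proof of Theorem 2

Conditions (5) are homogeneous, so we divide all rates, depths and strengths by $1-d$. Write
$$\bar\alpha=\frac\alpha{1-d}=1-e,\qquad L=\frac{(\alpha-d)^+}{1-d},\qquad c=2-e.$$
Then $m_i=1$, $b$ ranges over $[L,\bar\alpha]$, and
$$\Gamma(b;s,t)=\max\{c-b-s,\ b-t,\ 0\}.$$
Write the normalized rate as $r=\frac12+w$.

In cases (c) and (d), $0<e<\frac12$. These cases correspond to $L\ge c/3$ and $L<c/3$, respectively. Put
$$\lambda=\max(L,\tfrac12),\qquad \xi=\frac{3-2e}5,\qquad \theta=\max(L,\xi).$$
Assertion (d) says that the largest $w$ is
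$$w^*=\min\Big\{\frac e2,\ \frac{1-2e}6,\ \frac{e+\lambda}8,\ \frac\theta6\Big\}. \tag{9}$$

### 5.1 Converse

Average the two profiles from Proposition 5(a). The resulting function $F$ satisfies $F(0)=r$, $F(x)\le(1-x)^+$, and
$$[b;s,t]:\qquad F(s)+F(t)-F(b)\le\Gamma(b;s,t).$$

In case (b), take $b=\max(c/2,L)\in[1,\bar\alpha]$. Then $F(b)=0$, so $[b;0,0]$ gives $2r\le b$. Also $r\le1$.

In the other cases, $[\bar\alpha;0,0]$ gives
$$2w\le F(\bar\alpha)\le e, \tag{10}$$
and $[b;b,0]$ gives $r\le\max(c-2b,b)$. Take $b=\bar\alpha$ in case (a), $b=L$ in case (c), and $b=c/3$ in case (d). This proves the converses for (a) and (c), and the first two bounds in (9).

*Third bound.* If $\lambda\ge3e$, it follows from $w\le e/2$. Otherwise let $x=(c-\lambda)/2$. Then $L\le\lambda\le x\le\bar\alpha$ and $\bar\alpha-x\le e$. The inequalities $[\lambda;\bar\alpha,0]$, $[x;\lambda,0]$ and $[\bar\alpha;\bar\alpha,x]$ read
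$$F(\bar\alpha)+r-F(\lambda)\le\lambda,\qquad F(\lambda)+r-F(x)\le x,\qquad F(x)\le e.$$
Adding them and using (10) gives $8w\le e+\lambda$.

*Fourth bound.* If $\theta\ge1-2e$, it follows from the second bound. Otherwise let $x=(1+\theta)/2$, so that $L\le\theta\le x\le\bar\alpha$. Since $\theta\ge\xi$, we have $c-\theta-x\le\theta$. Thus $[x;\bar\alpha,\theta]$ and $[\theta;x,0]$ read
$$F(\bar\alpha)+F(\theta)-F(x)\le\frac{1-\theta}2,\qquad F(x)+r-F(\theta)\le\theta.$$
Adding them and using (10) gives $6w\le\theta$.

### 5.2 Achievability: tools and cases (a)–(c)

Let $r$ be the claimed optimum. We apply Corollary 7 with $K_1=K_2=K$, where $K$ contains $O=(0,r)$. Call an ordered pair of corners $S=(s,u)$, $T=(t,v)$ **good** if
$$u+v-\Gamma(b;s,t)\le E_K(b)\qquad\text{for all }b\in[L,\bar\alpha]. \tag{11}$$
It suffices to show that every pair in $K$ is good.

For (a) and (b), take $K=\{O\}$. In (a), the left side of (11) is at most $2r-1=r-\bar\alpha\le E_K(b)$. In (b), it is at most $2r-\max(c/2,L)\le0$.

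In (c) and (d), we have $0\le2w\le e$. For a corner with depth $x$ and height $y$, write
$$z=x+y,\qquad \sigma=y+x/2.$$
Its contribution to the envelope at $b$ is $\min(y,z-b)$. One corner **dominates** another if its $y$ and $z$ are both at least as large.

All our corners will satisfy
$$0\le x\le\bar\alpha,\qquad y\le r,\qquad z\le1. \tag{12}$$
The set $K$ will contain $P=(\bar\alpha,2w)$, so $E_K\ge2w$ on $[0,\bar\alpha]$. Define the corner $S*T$ by
$$y(S*T)=\sigma(S)+\sigma(T)-c/2,\qquad z(S*T)=y(S)+z(T).$$

A pair $(S,T)$ in $K$ is good if any one of the following holds:

* **(G1)** $y(T)\le e$.
* **(G2)** $z(S)+y(T)\le1+2w$.
* **(G3)** $S*T$ has height at most $2w$, or is dominated by a member of $K$.

Indeed, $\Gamma\ge1-s$ bounds the left side of (11) by $z(S)+y(T)-1$. Under (G1), this is at most $z(S)-\bar\alpha\le E_K(\bar\alpha)\le E_K(b)$. Under (G2), it is at most $2w$. For (G3), the bounds $\Gamma\ge(c-s-t)/2$ and $\Gamma\ge b-t$ show that the left side of (11) is at most $\min\{y(S*T),\,z(S*T)-b\}$.

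In particular, all pairs $(O,T)$ and $(S,P)$ are good.

For (c), take $K=\{O,P\}$. The remaining pair $(P,O)$ is good because $\Gamma\ge b\ge L\ge r$.

### 5.3 Achievability in case (d)

Take $w=w^*$. In addition to $O$ and $P$, include
$$P_1=(\lambda,\ 3w+\tfrac12-\lambda),\qquad Q=(1-e-2w,\ e).$$
These satisfy (12), since $\lambda\le c/3\le\bar\alpha$ and $6w\le1-2e$. Write
$$\sigma_1=\sigma(P_1)=3w+\frac{1-\lambda}2.$$

The pair $(P,O)$ is good. Indeed, $\Gamma(b;\bar\alpha,0)=\max(1-b,b)\ge\max(\lambda,b)$, so the left side of (11) is at most the contribution of $P_1$.

Direct substitution shows that $Q$ dominates $S*O$ whenever
$$\sigma(S)+w\le\frac{1+e}2\qquad\text{and}\qquad y(S)+3w\le\frac12. \tag{13}$$
The corner $Q$ satisfies (13), so $(Q,O)$ is good. Also $y(P*T)=\sigma(T)+2w-\frac12$, so
$$(P,T)\text{ is good whenever }\sigma(T)\le\tfrac12. \tag{14}$$

**Case 1: $6w\le\lambda$.** Take $K=\{O,P,Q,P_1\}$. Pairs with $T=P$ or $T=Q$ satisfy (G1). We have $\sigma_1\le\frac12$, so $(P,P_1)$ is good by (14). The corner $P_1$ satisfies (13), so $(P_1,O)$ is good. The remaining pairs, $(P_1,P_1)$ and $(Q,P_1)$, satisfy (G2).

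**Case 2: $6w>\lambda$.** Now $\theta=\xi$, and (9) gives
$$\tfrac12\le\lambda<6w\le\xi,\qquad 8w\le e+\lambda.$$
Consequently,
$$\tfrac16<2w<e<\tfrac14,\qquad \xi<\tfrac8{15},\qquad w<\tfrac4{45}.$$
Add the following four corners, making eight in all.

| Corner | Depth $x$ | Height $y$ |
|---|---|---|
| $P_2=P_1*O$ | $1-(e+\lambda)/2$ | $4w+(e-\lambda)/2$ |
| $P_3=P_2*O$ | $1/2+(\lambda-e)/4$ | $5w+3(e-\lambda)/4$ |
| $P_4$ | $\xi$ | $\sigma_1-\xi/2$ |
| $P_5=P*P_4$ | $(1+\xi)/2$ | $5w-\lambda/2$ |

All these depths lie in $[0,\bar\alpha]$, since $e<\frac14$ and $\frac12\le\lambda<\xi<\frac8{15}$.

The corners $P,Q,P_2,P_5$ have height at most $e$, by $8w\le e+\lambda$ and $2w\le e$. By (G1), only $T\in\{O,P_1,P_3,P_4\}$ remains to be checked.

Note that $\sigma(P_4)=\sigma_1>\frac12$, $y(P_4)\le y(P_1)\le3w$, and $z(P_4)\ge z(P_1)$.

For $P_3$ we have $\sigma(P_3)=5w+\frac14+\frac58(e-\lambda)$. Using $6w\le(3-2e)/5$, $\lambda\ge\frac12$ and $\frac16<e<\frac14$, we get
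$$\sigma(P_3)+w\le\frac{43}{80}+\frac{9e}{40}\le\frac{1+e}2,\qquad y(P_3)+3w\le\frac{17}{40}+\frac{13e}{60}\le\frac12.$$
Thus $P_3$ satisfies (13), and $y(P_3)\le\frac12-3w<3w$. Furthermore,
$$\big(y(P_3)-e\big)+2\big(\sigma(P_3)-\tfrac12\big)=15w+e-2\lambda-\tfrac12\le0.$$
Hence
$$y(P_3)\le e\qquad\text{or}\qquad\sigma(P_3)\le\tfrac12. \tag{15}$$

*Pairs with $T=O$.* The cases $S=O,P,Q$ were handled above. The others satisfy (G3):

* $P_1*O=P_2$ and $P_2*O=P_3$ belong to $K$.
* $Q$ dominates $P_3*O$, by (13).
* $P_2$ dominates $P_4*O$, since $\sigma(P_4)=\sigma_1$ and $y(P_4)\le y(P_1)$.
* $P_5*O$ has depth $\xi$ and height $y(P_4)+3w-\xi/2$, so $P_4$ dominates it.

*Pairs with $T\in\{P_1,P_3,P_4\}$ and $S\notin\{P,P_5\}$.* For $S=O,Q,P_1,P_2,P_3,P_4$, the values of $z(S)+w$ are, respectively,
$$\tfrac12+2w,\quad 1-w,\quad \tfrac12+4w,\quad 1-\lambda+5w,\quad 6w+\tfrac{1+e-\lambda}2,\quad 4w+\tfrac{1+\xi-\lambda}2.$$
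All are at most one. Since $y(T)\le3w$, condition (G2) applies.

*Pairs with $S=P$.* We have $P*P_4=P_5$, and this corner dominates $P*P_1$. The pair $(P,P_3)$ is good by (15), using either (G1) or (14).

*Pairs with $S=P_5$.* If $T\in\{P_1,P_3,P_4\}$ does not satisfy (G1), then $\sigma(T)\le\sigma_1$ by (15). Using $e=(3-5\xi)/2$,
$$y(P_5*T)\le\sigma(P_5)+\sigma_1-\frac c2=8w-\lambda+\frac12-\xi\le2w.$$
So (G3) applies.

These estimates also verify (12). For $P$ and $P_5$, use $z\le\bar\alpha+e=1$. Corollary 7 completes the proof. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** An absent cross link has $B=0$, so (F1) and (F2) hold for it with $\alpha_2=0$. Put $y_k=kr_1+r_2-C_k$. Applying (2) repeatedly with $(s,u)=(0,r_1)$ generates the corners $(x_k,y_k)$. Necessity therefore follows from Theorem 1.

For sufficiency, apply Corollary 7 with
$$K_1=\{(0,r_1)\},\qquad K_2=\{(x_k,y_k):0\le k\le k^*\}.$$
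The heights $y_k$ are nonincreasing, since $C_k-C_{k-1}\ge m_1\ge r_1$.

At receiver 1, Lemma 8 gives
$$r_1+y_k-\Gamma_1(b;0,x_k)\le y_{k+1}-(b-x_{k+1})^+\le E_2(b).$$
This includes $k=k^*$, because $x_{k^*+1}=x_{k^*}$.

At receiver 2, we need $y_k+r_1-\Gamma_2(b;x_k,0)\le E_1(b)$ whenever $y_k>0$. For such $k$, we have $y_k\le m_2-x_k$.

In case (i), $b=0$ and $E_1(0)=r_1$, so the requirement holds.

In case (ii), write $\alpha$ for the common cross exponent. Then $L_i=\alpha-d_i\ge m_i$. For $k\ge1$ we have $x_k\ge m_1$, and therefore
$$y_k+r_1\le m_2-x_k+m_1\le m_2\le b\le\Gamma_2(b;x_k,0).$$
For $k=0$, note that $C_1=x_1=\max\{\frac{1+\alpha-d_1}2,\alpha-d_1\}$. The stated inequality with index one, together with $d_1\ge d_2$, gives
$$r_1+r_2\le\max(x_1,m_2)\le\max\Big\{\frac{1+\alpha-d_2}2,\ \alpha-d_2\Big\}\le\Gamma_2(b;0,0).\qquad∎$$

**Proof of Theorem 4.** By (4), for $0\le k\le N+1=k^*$,
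$$x_k=C_k=(2^{N+1}-2^{N+1-k})\mu,\qquad y_k=\big(2^{N+1-k}-(N+2-k)\big)\mu.$$
In particular, $x_N=m_2$, $y_N=y_{N+1}=0$, and $y_k>0$ for $k<N$.

The inequalities of Theorem 3 become $kr_1+r_2\le1-\mu$ for $k\le N$, together with $(N+1)r_1+r_2\le1$ and $r_1\le\mu$. They all hold. Dropping the two corners of height zero leaves an $N$-layer scheme.

*Step 1: the profile is forced at the depths $x_k$.* For any admissible pair with $F_i(0)=r_i$, apply (5) with $i=1$, $s=0$, $t=x_{k-1}$ and $b=x_k$. This shows that $F_2(x_k)-y_k$ is nondecreasing in $k$. It is zero at $k=0$, and by (6) it is zero at $k=N$. Hence
$$F_2(x_k)=y_k\qquad(0\le k\le N). \tag{16}$$
The slope from $(x_{k-1},y_{k-1})$ to $(x_k,y_k)$ is $-1+2^{k-N-1}$, which increases strictly with $k$. No concave function passes through three of these points.

*Step 2: an $M$-layer profile is a maximum of $M$ concave functions and zero.* Suppose user 2 achieves the stated point with an $M$-layer scheme. The proof of Proposition 5(a) applies unchanged when all entropies are conditioned on the codebooks $\mathcal C$. Thus $\Phi_2\to F_2$ along a subsequence, and (16) holds.

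Let $J_l$ be the number of values of $(w_l,\dots,w_M)$. Let $\omega_{l,\tau}$ be the total variance of layers $l,\dots,M$ at time $\tau$. Define
$$\varphi_l(t)=\frac{\log J_l-\sum_{\tau=1}^n\log(1+\rho^t\omega_{l,\tau})}{n\log\rho},\qquad \varphi=\max(0,\varphi_1,\dots,\varphi_M).$$
Each $\varphi_l$ is concave in $t$. We claim that
$$\varphi\le\Phi_2\le\varphi+\frac{1+\log(M+1)}{\log\rho}. \tag{17}$$

Write $V=\rho^{t/2}X_2(W_2)+Z'$. For the lower bound, reveal the first $l-1$ indices. The remaining indices have entropy $\log J_l$. By the Gaussian maximum-entropy bound, $V$ carries at most $\sum_\tau\log(1+\rho^t\omega_{l,\tau})$ information about them.

For the upper bound, Bayes' formula and Jensen's inequality give
$$H(W_2\mid V,\mathcal C)=\mathbb E\log\sum_{w'}e^{\|Z'\|^2-\|V-\rho^{t/2}X_2(w')\|^2}\le n+\log\mathbb E\sum_{w'}e^{-\|V-\rho^{t/2}X_2(w')\|^2}.$$
The true message contributes at most one to the last expectation. At most $J_l$ messages first differ from it at layer $l$, and each contributes $\prod_\tau(2+2\rho^t\omega_{l,\tau})^{-1}$. The expectation is thus at most $(M+1)\rho^{n\varphi(t)}$. This proves (17).

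*Step 3: counting.* For each $k=0,\dots,N-1$, we have $y_k>0$. By (16) and (17), some index $l(k)\le M$ satisfies $\varphi_{l(k)}(x_k)=y_k+o(1)$. Pass to a subsequence on which these indices are constant.

If three values of $k$ had the same index, the concavity inequality for that $\varphi_l$ would pass to the limit and contradict Step 1. Therefore $N\le2M$. ∎
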